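\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{example*}{Example}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollaryA*}{Corollary A}
\newtheorem*{corollaryB*}{Corollary B}
\newtheorem*{corollaryC*}{Corollary C}
\newtheorem*{corollaryD*}{Corollary D}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
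\DeclareMathOperator{\tr}{tr}

\title{On K-stable degenerations of Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over $\C$.}

\begin{document}

\begin{abstract}
We prove that every singularity of the cone over a klt degeneration of Fano complete intersections occurs on a K-stable limit of smooth Fano hypersurfaces, in every large degree and every dimension. In particular, such limits need not be weighted complete intersections. We deduce that hypersurfaces of large degree do not form a connected component of the K-moduli space: their component meets arbitrarily many components whose general members are not smoothable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

The paper \cite{CHK} studies blow-ups of an intersection of two quadrics in $\PP^5$ along a conic, and conjectures that their K-semistable limits are blow-ups of the same kind. This was confirmed in \cite[Theorem~A.1]{KLPZ}. A statement of this sort is the main step of the moduli continuity method, which has also described the K-moduli spaces of intersections of two quadrics \cite{SS} and of cubic threefolds and fourfolds \cite{LX19,Liu22}. See \cite{LX26} for recent work on cubics and quartics in all dimensions. The method rests on the fact that K-semistability restricts singularities.

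\begin{theorem*}[{\cite{Liu18}}]
Let $X$ be a K-semistable Fano variety of dimension $n$ with a singularity $\C^n/G$, where $G$ is a finite group without reflections. Then $|G|\leqslant (n+1)^n/(-K_X)^n$.
\end{theorem*}

By a \emph{degeneration} of smooth Fano varieties we mean a klt Fano variety that is the special fiber of a $\Q$-Gorenstein family of them over a smooth curve. For $3\leqslant d\leqslant n+1$, let $M_{n,d}$ be the K-moduli space of Fano $n$-folds of volume $d(n+2-d)^n$. Let $H_{n,d}\subset M_{n,d}$ be the irreducible component whose general point is a smooth hypersurface of degree $d$ in $\PP^{n+1}$. Xu and Zhuang ask for a description of $H_{n,d}$, and note that there is no conjectural answer for $d\geqslant 4$ \cite[Problem~7]{XZ}. It is known that one has to go beyond hypersurfaces.

\begin{example*}[{\cite{ACKLP}}]
Quasi-smooth complete intersections of type $(2,2,4)$ in $\PP(1^5,2^2)$ are K-polystable degenerations of quartic threefolds.
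\end{example*}

As far as we know, all K-polystable degenerations of hypersurfaces found so far are weighted complete intersections. One may hope that this is always so, and that $H_{n,d}$ is a connected component of $M_{n,d}$. The goal of this paper is to show that both hopes fail in every large degree.

Let us say that $W=\Spec A$ is a \emph{degeneration of $\A^m$} if $A$ is the special fiber of a flat family of finitely generated graded algebras over a smooth curve whose other fibers are polynomial rings in $m$ variables of degree one. The algebra $A$ need not be generated in degree one.

\begin{maintheorem*}
Let $W$ be a degeneration of $\A^m$ with rational singularities, where $m\geqslant 2$. Then there is an integer $d_0$ with the following property. For all $d\geqslant d_0$ and all $n\geqslant d-1$, there exist a K-stable degeneration $X$ of smooth hypersurfaces of degree $d$ in $\PP^{n+1}$, an open subset $U\subset X$, and a smooth surjective morphism $U\to W$.
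\end{maintheorem*}

Note that $n\geqslant d-1$ is just the Fano condition. A value of $d_0$ is given in \eqref{eq:d0}.

\begin{corollaryA*}
For every $j\geqslant 1$, all sufficiently large $d$ and all $n\geqslant d-1$, there is a K-stable point of $H_{n,d}$ that lies on at least $j$ other irreducible components of $M_{n,d}$, whose general members are not smoothable. In particular, $H_{n,d}$ is not a connected component of $M_{n,d}$.
\end{corollaryA*}

\begin{corollaryB*}
For all sufficiently large $d$ and all $n\geqslant d-1$, the space $H_{n,d}$ contains a K-stable variety that is not isomorphic to a well-formed weighted complete intersection.
\end{corollaryB*}

\begin{proof}
By Main Theorem and Proposition~\ref{proposition:Horikawa}, some K-stable $X\in H_{n,d}$ has a germ that is the product of a smooth germ and the anticanonical cone over the sextic del Pezzo surface. This germ is not a complete intersection. Its smooth locus is simply connected, because the canonical class of the surface is primitive. Hence it is not the quotient of a complete intersection germ by a finite group that acts freely in codimension one. But every germ of a well-formed weighted complete intersection is such a quotient.
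\end{proof}

\begin{corollaryC*}
Let $V$ be any degeneration of projective spaces or of smooth Fano complete intersections, and let $L$ be the limit of the hyperplane class. Then the conclusion of Main Theorem holds for the cone $W=\Spec\bigoplus_{k\geqslant 0}H^0(V,kL)$.
\end{corollaryC*}

\begin{proof}
By Lemma~\ref{lemma:cone}, Main Theorem applies to $W\times\A^c$ for some $c$.
\end{proof}

No stability is assumed for $V$. Thus, once the degree is allowed to grow, K-stability puts no restriction on the singularities that occur at points where the hyperplane class is Cartier. For instance, if $p^2+q^2+r^2=3pqr$, then $\PP(p^2,q^2,r^2)$ is a degeneration of $\PP^2$ \cite{HP}, so the singularity $\frac{1}{pqr}(p^2,q^2,r^2)$ occurs transversally on a K-stable limit of hypersurfaces.

For members of $H_{n,d}$, the bound of \cite{Liu18} tends to $\exp(d-1)/d$ as $n\to\infty$. Exponential growth is unavoidable.

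\begin{corollaryD*}
For all $d\geqslant 4032$ and $n\geqslant d-1$, some K-stable member of $H_{n,d}$ has a singularity $\C^n/G$, where $G$ has no reflections and $|G|=2^{\lfloor d/4032\rfloor}$.
\end{corollaryD*}

Let us explain the construction. We give the coordinates of $W$ large degrees, and we add variables of degree one that enter the equations only through Fermat sums. In Section~\ref{section:K-stability}, we show that K-stability is preserved when a boundary divisor with a suitable coefficient is traded for a Fermat sum. This reduces the K-stability of $X$ to that of a pair whose dimension does not depend on $n$ and whose index is small compared with the degrees of its coordinates. For this pair a crude estimate is enough, as we check in Section~\ref{section:proof}. The degenerations of affine spaces that we need are constructed in Section~\ref{section:degenerations}. Corollaries~A and~D are proved in Section~\ref{section:moduli}.

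Several ingredients come from earlier work. The smoothing of $X$ is a version of Mori's construction \cite{Mori}. Cyclic covers and cones were used to prove stability of equations of Fermat type in \cite{AGP,LiuZhu,Zhuang,CDG}. The example behind Corollary~A is modelled on Horikawa's two families of numerical quintic surfaces \cite{Horikawa,Griffin}, and it uses the rolling factors and extrasymmetric formats, see \cite{BKR}. Reducible germs of K-moduli spaces were found at toric points in \cite{KP,Petracci}, and the cone over the sextic del Pezzo surface is already used in \cite{KP}.

\begin{remark*}
We do not classify the members of $H_{n,d}$, and we do not address the conjecture that all smooth Fano complete intersections are K-polystable. Our bound on $d$ is large, so we prove nothing about quartics or quintics.
\end{remark*}

\section{K-stability of cones}
\label{section:K-stability}

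\subsection{Log Fano cones}
\label{subsection:cones}

Let $R=\bigoplus_{k\geqslant 0}R_k$ be a finitely generated normal graded domain with $R_0=\C$ and $\dim R\geqslant 2$. Let $\Delta$ be an effective $\Gm$-invariant $\Q$-divisor on $Y=\Spec R$ such that $K_Y+\Delta$ is $\Q$-Cartier. Set $E=\Proj R$. We recall the dictionary between $Y$ and $E$ from \cite{Kollar04}.

There is an ample $\Q$-divisor $L$ on $E$ such that, for $0\ne h\in R_k$, the divisor $\dv(h)$ is the pullback of an effective $\Q$-divisor $D_h\sim_\Q kL$. There is a boundary $\Delta_E$, which includes the branch divisor of the $\Gm$-action, such that $K_E+\Delta_E$ pulls back to $K_Y+\Delta$ away from the vertex. The pair $(E,\Delta_E)$ is log canonical if and only if $(Y,\Delta)$ is log canonical away from the vertex. Write
$$
-(K_E+\Delta_E)\sim_\Q \iota L.
$$
Then $(Y,\Delta)$ is klt if and only if $(E,\Delta_E)$ is klt and $\iota>0$. In this case, we call $(R,\Delta)$ a \emph{log Fano cone} of \emph{slope} $\iota/\dim R$, and we call it K-stable or K-polystable if $(E,\Delta_E)$ is so. Multiplying all degrees by $a$ multiplies the slope by $a$. If $\omega_R\cong R(-i)$ and $\Delta=\sum b_\nu\dv(h_\nu)$, then
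\begin{equation}
\label{eq:index}
\iota=i-\sum b_\nu\deg h_\nu .
\end{equation}

For a divisorial valuation $v$ over $E$, we set $v(h)=v(D_h)$. If $h$ and $h'$ have the same degree, then $v(h)-v(h')=v(h/h')$, so $v(h+h')\geqslant\min\{v(h),v(h')\}$. Let $A_\Delta(v)$ be the log discrepancy of $v$ with respect to $(E,\Delta_E)$, and set
$$
S(v)=\frac{1}{\mathrm{vol}(L)}\int_0^\infty\mathrm{vol}(L-tv)\,dt,\qquad \beta_\Delta(v)=A_\Delta(v)-\iota S(v).
$$
Adding $b\dv(h)$ to $\Delta$ lowers $A_\Delta(v)$ by $bv(h)$. We will use the following known results.

\begin{theorem}[{\cite{Fujita,Li,BX,ABHLX}}]
\label{theorem:valuative}
A log Fano cone is K-stable if and only if $\beta_\Delta(v)>0$ for all $v$, if and only if it is K-polystable and $\Aut(E,\Delta_E)$ is finite. If it is K-polystable, then $\Aut(E,\Delta_E)$ is reductive, $\beta_\Delta\geqslant 0$, and every $v$ with $\beta_\Delta(v)=0$ is induced by a one-parameter subgroup of $\Aut(E,\Delta_E)$.
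\end{theorem}

\begin{theorem}[{\cite{LiuZhu,Zhuang}}]
\label{theorem:cover}
In a finite Galois crepant cover of log Fano pairs, one pair is K-polystable if and only if the other is.
\end{theorem}

\begin{theorem}[{\cite[Proposition~2.11]{LiuZhuang}}]
\label{theorem:cone}
Let $(R,\Delta)$ be K-polystable of slope $\rho$, and let $u$ be a new variable of degree $e\geqslant\rho$. Then $\big(R[u],\Delta+(1-\frac{\rho}{e})\dv(u)\big)$ is K-polystable of slope $\rho$.
\end{theorem}

The last theorem is the criterion for projective orbifold cones, written in terms of graded rings. Here and below, we denote a divisor and its pullback by the same letter.

Let $G(R,\Delta)$ be the identity component of the group of graded automorphisms of $R$ that preserve $\Delta$. It is an extension of $\Aut^0(E,\Delta_E)$ by the group $\Gm$ that defines the grading. So it is reductive if $(R,\Delta)$ is K-polystable, and it is $\Gm$ if $(R,\Delta)$ is K-stable.

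\subsection{Fermat sums}
\label{subsection:Fermat}

Fix a rational number $0<\rho<1$.

\begin{lemma}
\label{lemma:split}
Let $0\ne g\in R_e$, and let $b>0$ be such that $b'=b+\frac{1-\rho}{e}\leqslant 1-\frac1e$. Suppose that $(R,\Delta+b\dv(g))$ is K-stable of slope $\rho$. Let $u$ be a new variable of degree $e$. Then
$$
\Big(R[u],\ \Delta+\Big(1-\frac1e\Big)\dv(u)+b'\dv(g-u)\Big)
$$
is a K-stable log Fano cone of slope $\rho$.
\end{lemma}

\begin{proof}
Set $u_1=u$, $u_2=g-u$, $c_1=1-\frac1e$, $c_2=b'$ and $c=1-\frac{\rho}{e}$. Then
$$
c_1<c,\qquad c_2<c,\qquad c_1+c_2=b+c.
$$
Let $\Gamma$ be the boundary in the statement, and let $\Gamma_i=\Delta+b\dv(g)+c\dv(u_i)$. Since $R[u_1]=R[u_2]$, both $\Gamma_1$ and $\Gamma_2$ give K-polystable cones of slope $\rho$ by Theorem~\ref{theorem:cone}. The three boundaries have the same $\iota$.

Let $v$ be a divisorial valuation over $\Proj R[u]$. The argument below is symmetric in the two indices, so we may assume that $v(u_2)\leqslant v(u_1)$. Then $v(g)\geqslant v(u_2)$, and
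$$
A_\Gamma(v)-A_{\Gamma_1}(v)=b\big(v(g)-v(u_2)\big)+(c-c_1)\big(v(u_1)-v(u_2)\big)\geqslant 0.
$$
Hence $A_\Gamma(v)>0$ and $\beta_\Gamma(v)\geqslant 0$. Moreover, if $\beta_\Gamma(v)=0$, then $\beta_{\Gamma_1}(v)=0$ and $v(g)=v(u_1)$. Let us show that this is impossible.

The reductive group $G=G(R[u_1],\Gamma_1)$ preserves the line $\C u_1$. It acts on $R=R[u_1]/(u_1)$ through $G(R,\Delta+b\dv(g))=\Gm$. The kernel of the resulting homomorphism $G\to\Gm^2$ is unipotent, so it is trivial. Thus $G$ is the torus that rescales $R$ and $u_1$ separately. By Theorem~\ref{theorem:valuative}, the valuation $v$ comes from a one-parameter subgroup that acts on the function $u_1/g$ with a non-zero weight. This gives $v(g)\ne v(u_1)$.
\end{proof}

\begin{lemma}
\label{lemma:root}
Let $0\ne u\in R_e$ with $e\geqslant 3$. Suppose that $(R,\Delta+(1-\frac1e)\dv(u))$ is K-stable of slope $\rho$. Set $R'=R[x]/(x^e-u)$, where $\deg x=1$. Then $(R',\Delta)$ is a K-stable log Fano cone of slope $\rho$.
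\end{lemma}

\begin{proof}
Since the given pair is klt, the divisor $\dv(u)$ is reduced. So $R'$ is normal, and it is a domain because $R'_0=\C$. The cover is crepant. Hence $(R',\Delta)$ has slope $\rho$, and it is K-polystable by Theorem~\ref{theorem:cover}. It remains to show that the Lie algebra $\mathfrak g$ of $G(R',\Delta)$ is spanned by the Euler derivation.

The group $G(R',\Delta)$ is reductive, so it acts faithfully on the cotangent space $T$ at the vertex, and the trace form of $T$ is non-degenerate on $\mathfrak g$. Let $\sigma$ be the automorphism $x\mapsto\zeta x$, where $\zeta$ is a primitive $e$-th root of unity. Then $T=T^\sigma\oplus\C x$. Therefore $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_+\oplus\mathfrak g_-$, where $\sigma$ acts on the summands with the distinct eigenvalues $1,\zeta,\zeta^{-1}$, and
$$
\mathfrak g_+\subset\mathrm{Hom}(T^\sigma,\C x),\qquad \mathfrak g_-\subset\mathrm{Hom}(\C x,T^\sigma).
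$$
A derivation in $\mathfrak g_0$ preserves $R$, $\Delta$ and the line $\C x$. By K-stability of the given pair, it is a multiple of the Euler derivation, which has positive trace on $T$.

The trace form pairs $\mathfrak g_+$ with $\mathfrak g_-$. If these spaces are not zero, choose $\xi\in\mathfrak g_+$ and $\eta\in\mathfrak g_-$ with $\tr(\xi\eta)\ne0$. Then $[\xi,\eta](x)=\tr(\xi\eta)x$. So $[\xi,\eta]$ is a non-zero traceless element of $\mathfrak g_0$, which is a contradiction.
\end{proof}

For integers $e\geqslant 3$ and $j$, we set
\begin{equation}
\label{eq:b}
b(e,j)=\frac{e-\rho-j(1-\rho)}{e}.
\end{equation}

\begin{proposition}
\label{proposition:Fermat}
Let $0\ne g\in R_e$ with $e\geqslant3$, and let $j\geqslant 1$ be such that $b(e,j)>0$. Suppose that $(R,\Delta+b(e,j)\dv(g))$ is K-stable of slope $\rho$. Let $x_1,\dots,x_j$ be new variables of degree one. Then
$$
\Big(R[x_1,\dots,x_j]\big/\big(x_1^e+\dots+x_j^e-g\big),\ \Delta\Big)
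$$
is a K-stable log Fano cone of slope $\rho$.
\end{proposition}

\begin{proof}
Since $b(e,1)=1-\frac1e$, the case $j=1$ is Lemma~\ref{lemma:root}. If $j\geqslant 2$, then
$$
b(e,j)+\frac{1-\rho}{e}=b(e,j-1)\leqslant 1-\frac1e.
$$
Apply Lemma~\ref{lemma:split}, and then apply Lemma~\ref{lemma:root} with $u=x_j^e$. We see that $\big(R[x_j],\Delta+b(e,j-1)\dv(g-x_j^e)\big)$ is K-stable of slope $\rho$. The assertion follows by induction.
\end{proof}

\section{Degenerations of affine spaces}
\label{section:degenerations}

\subsection{Limits of complete intersections}
\label{subsection:limits}

Let $W=\Spec A$ be a degeneration of $\A^m$ with rational singularities. Then $A$ is a Cohen--Macaulay domain with Hilbert series $(1-\tau)^{-m}$. By \cite[Theorem~4.4]{Stanley}, a Cohen--Macaulay graded domain with a symmetric Hilbert series is Gorenstein. Hence $\omega_A\cong A(-m)$, and $W$ has canonical singularities.

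\begin{lemma}
\label{lemma:limit}
Let $B$ be the special fiber of a flat family of finitely generated graded algebras $B_t$ over a smooth curve. Suppose that the other fibers are complete intersections $\C[y_1,\dots,y_m]/(F_1,\dots,F_c)$, where $\deg y_i=1$ and $\deg F_i=e_i$. Then $\Spec B[u_1,\dots,u_c]$, where $\deg u_i=e_i$, is a degeneration of $\A^m$.
\end{lemma}

\begin{proof}
Write $B[u]$ as a quotient of a weighted polynomial ring. Consider the multigraded Hilbert scheme \cite{HS} of the quotients of this ring with Hilbert series $(1-\tau)^{-m}$. Let $\Omega$ be the open subset of quotients generated in degree one; these are polynomial rings. Generators lift along flat graded deformations, so $B[u]$ is a limit of the points $B_t[u]$. For $t\neq 0$, the point $B_t[u]$ lies in the closure of $\Omega$, as the family $\C[y,u]/(F_1-su_1,\dots,F_c-su_c)$ shows. Hence $B[u]$ lies in the closure of $\Omega$, and we can join it to $\Omega$ by a curve.
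\end{proof}

\begin{lemma}
\label{lemma:cone}
Let $V$ be a degeneration of smooth Fano complete intersections of codimension $c\geqslant 0$ in $\PP^{m-1}$, and let $W$ be the cone in Corollary~C. Then $W\times\A^c$ is a degeneration of $\A^m$ with rational singularities.
\end{lemma}

\begin{proof}
Let $\mathcal V\to T$ be the family. After a base change and shrinking $T$, the closure $\mathcal L$ of a relative hyperplane section satisfies $-K_{\mathcal V/T}\sim r\mathcal L$ for some $r>0$, because $V$ is an integral fiber. So $\mathcal L$ is $\Q$-Cartier. Since $\mathcal V$ is klt, the sheaves $\mathcal O(k\mathcal L)$ are Cohen--Macaulay \cite[Corollary~5.25]{KM}. Thus they restrict to the reflexive sheaves $\mathcal O_V(kL)$, which have no higher cohomology for $k\geqslant 0$ by the Kawamata--Viehweg vanishing theorem. Hence the section rings of the fibers form a flat family. The cone $W$ is klt, and we apply Lemma~\ref{lemma:limit}.
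\end{proof}

\subsection{A Horikawa cone}
\label{subsection:Horikawa}

Let $p,q,q',r,c_1,c_2,\alpha,\gamma$ be variables of degree one, and let $s_1,s_2,\lambda$ be variables of degree two. Set
$$
M=\begin{pmatrix}p&q&s_1&-c_2\\ q'&r&s_2&c_1\end{pmatrix},\qquad Q=\mathrm{diag}\big(\alpha^2,\gamma^2,-1,-\lambda\big).
$$
Let $Z\subset\A^{11}$ be the scheme given by the six $2\times 2$ minors of $M$ and the three entries of $MQM^{t}$. Let $Z_0\subset Z$ be the subscheme given by $q=q'$. Let $C$ be the affine cone over the Segre embedding of $\PP^1\times\PP^1\times\PP^1$.

\begin{proposition}
\label{proposition:Horikawa}
The following assertions hold.
\begin{enumerate}
\item The scheme $Z_0$ is a Gorenstein variety of dimension $6$ with rational singularities, and $Z$ is a Gorenstein variety of dimension $7$.
\item There is a flat graded family $\{Z_t\}_{t\in\A^1}$ with special fiber $Z_0$ whose other fibers are cones over reduced cubic hypersurfaces in $\PP^6$. Hence $Z_0\times\A^1$ is a degeneration of $\A^7$.
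\item Near a point with $M=0$ and $\alpha\gamma\lambda\ne0$, the variety $Z$ is analytically isomorphic to $C\times\A^3$, and $Z_0$ is analytically isomorphic to the product of $\A^3$ and the anticanonical cone over the smooth sextic del Pezzo surface.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M=(\sigma_i\xi_k)$, and let $\Gm$ act with weight $1$ on $\sigma_1,\sigma_2$ and with weight $-1$ on $\xi_1,\dots,\xi_4$. The entries of $MQM^t$ are the products of $\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2$ with the irreducible polynomial $\xi Q\xi^t$. They generate the invariant part of the ideal of this polynomial. So $Z$ is the affine quotient of the hypersurface $\xi Q\xi^t=0$, and it is a variety of dimension $7$.

The minors of $M$ with $q=q'$ define the cone over a rational normal scroll, which is parametrized by $\xi_1=\omega\sigma_1$ and $\xi_2=\omega\sigma_2$, where $\omega$ has weight $-2$. In the same way, we see that $Z_0$ is the affine quotient of the hypersurface
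\begin{equation}
\label{eq:double}
\xi_3^2=\omega^2\big(\alpha^2\sigma_1^2+\gamma^2\sigma_2^2\big)-\lambda\xi_4^2.
\end{equation}
The right hand side is weighted homogeneous, and its two summands involve different variables. The log canonical threshold of such a sum is the sum of the two thresholds, truncated at $1$ \cite[Proposition~8.21]{Kollar97}. Since the threshold of $\lambda\xi_4^2$ is $\frac12$, it exceeds $\frac12$. Thus the double cover \eqref{eq:double} is klt, and its quotient $Z_0$ has rational singularities by \cite{Boutot}.

As a module over $\C[\alpha,\gamma,\lambda]$, the coordinate ring of $Z_0$ has a basis that consists of the monomials $\omega^i\xi_4^j\xi_3^k$ with $k\in\{0,1\}$, multiplied by the monomials of degree $2i+j+k$ in $\sigma_1,\sigma_2$. Such a product has degree $i+j+2k$. So the Hilbert series of $Z_0$ is
\begin{equation}
\label{eq:Hilbert}
\frac{1}{(1-\tau)^2(1-\tau^2)}\cdot\frac{(1+2\tau)+\tau^2(2+\tau)}{(1-\tau)^3}=\frac{1-\tau^3}{(1-\tau)^7}.
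\end{equation}
Hence $Z_0$ is Gorenstein by \cite[Theorem~4.4]{Stanley}. It is a Cartier divisor through the vertex of the cone $Z$, so $Z$ is Gorenstein too. This proves (1).

To prove (2), set
$$
B=\begin{pmatrix}p&q&s_1\\ q&r&s_2\\ s_1&s_2&\alpha^2p+\gamma^2r\end{pmatrix},\qquad c=\begin{pmatrix}c_1\\c_2\\t\end{pmatrix},
$$
and define $Z_t$ by the equations $Bc=0$ and $\adj(B)=\lambda cc^{t}$. Let $t=0$. Then $Bc$ and the last column of $\adj(B)$ give the minors of $M$. Modulo these minors, the three remaining equations are the entries of $MQM^t$ up to sign. So we recover $Z_0$.

Let $t\ne0$. Then the first two entries of $Bc$ eliminate $s_1$ and $s_2$. Moreover, the equation $Bc=0$ implies that $\adj(B)$ is a multiple of $cc^t$, so the second equation only says that $t^2\lambda=pr-q^2$. Therefore $Z_t$ is the cubic
$$
t^2\big(\alpha^2p+\gamma^2r\big)=pc_1^2+2qc_1c_2+rc_2^2
$$
in $\A^7$. By \eqref{eq:Hilbert}, all fibers have the same Hilbert series, so the family is flat. Now (2) follows from Lemma~\ref{lemma:limit}.

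Where $\alpha\gamma\lambda\ne0$, we can locally rescale the $\xi_k$ to make $Q$ constant. This identifies $Z$ with $C\times\A^3$. Similarly, rescaling $\sigma_1,\sigma_2,\xi_4$ turns \eqref{eq:double} into $\xi_3^2+\xi_4^2=\omega^2(\sigma_1^2+\sigma_2^2)$. This equation defines a smooth conic bundle over $\PP^1$, which is a hyperplane section of the Segre threefold. Hence it is an anticanonically embedded sextic del Pezzo surface. This proves (3).
\end{proof}

\section{K-stable degenerations of Fano hypersurfaces}
\label{section:proof}

In this section, we prove Main Theorem. Let $W=\Spec A$ be as in its statement.

\subsection{Numerical data}
\label{subsection:data}

Fix $\ell\geqslant 1$ such that the vertex is the only common zero of the elements of $A_\ell$.

\begin{lemma}
\label{lemma:delta}
There is a boundary $B$ such that $(A,B)$ is a K-polystable log Fano cone.
\end{lemma}

\begin{proof}
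Since $W$ is klt, there is $\varepsilon>0$ such that $A_0(v)\geqslant\varepsilon S(v)$ for all $v$, where $A_0$ is the log discrepancy for the zero boundary \cite{BJ}. Let $h$ be a general element of degree $2m\ell$. By Bertini's theorem, $v(h)\leqslant A_0(v)$. Take a rational number $0<\iota<\min\{m,\varepsilon/2\}$, and set $B=\frac{m-\iota}{2m\ell}\dv(h)$. Then $A_B(v)\geqslant A_0(v)/2>\iota S(v)$. So $(A,B)$ is K-stable by \eqref{eq:index}.
\end{proof}

Fix any such $B$, and let $\delta$ be the slope of $(A,B)$. Then $0<\delta\leqslant 1$. Choose a multiple $a$ of $\ell$ with $a\geqslant 8$ and $a\delta\geqslant 2$. Set
\begin{equation}
\label{eq:d0}
d_0=4(2m+1)\ell a(a+1).
\end{equation}
Let $d\geqslant d_0$ and $n\geqslant d-1$. We use Section~\ref{subsection:Fermat} with
$$
\rho=\frac{n+2-d}{n+1}.
$$
Then $0<\rho<1$ and $(n+2)(1-\rho)=d-\rho$.

Let $j_1$ and $j_2$ be the largest integers such that the numbers $b_1=b(a,j_1)$ and $b_2=b(a+1,j_2)$ are positive. By \eqref{eq:b}, we have
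$$
j_1\geqslant 2,\qquad j_2\geqslant 2,\qquad b_1<\tfrac18,\qquad b_2<\tfrac18.
$$
Set $j_3=n+2-2mj_1-j_2$ and $b_3=b(d,j_3)$. Then \eqref{eq:b} gives
\begin{equation}
\label{eq:balance}
db_3=(1-\rho)(2mj_1+j_2)=2ma(1-b_1)+(a+1)(1-b_2)-(2m+1)\rho.
\end{equation}
It follows that
\begin{equation}
\label{eq:b3}
0<b_3<\frac{(2m+1)(a+1)}{d}\leqslant\frac{1}{4a\ell}.
\end{equation}
In particular, $b_3<b(d,2)$, so that $j_3>2$.

\subsection{Estimating the \texorpdfstring{$\beta$}{beta}-invariant}
\label{subsection:beta}

From now on, we multiply all degrees in $A$ by $a$. Set
$$
R^\circ=A[w_1,\dots,w_m,z],\qquad \deg w_i=a,\qquad \deg z=a+1.
$$
Let $f\in R^\circ$ be a general element of degree $d$, and let
$$
\Delta^\circ=2b_1\sum_{i=1}^m\dv(w_i)+b_2\dv(z)+b_3\dv(f).
$$

\begin{proposition}
\label{proposition:core}
The pair $(R^\circ,\Delta^\circ)$ is a K-stable log Fano cone of slope $\rho$.
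\end{proposition}

\begin{proof}
The ring $R^\circ$ has dimension $2m+1$, and its canonical module is generated in degree $2ma+a+1$. Thus \eqref{eq:index} and \eqref{eq:balance} give $\iota=(2m+1)\rho$.

Let $v$ be a divisorial valuation over $\Proj R^\circ$, and let $A_0(v)$ be its log discrepancy for the zero boundary. In the new grading, $(A,B)$ has slope $a\delta\leqslant a$. Applying Theorem~\ref{theorem:cone} to each of the variables $w_1,\dots,w_m,z$, we find an effective boundary that makes $R^\circ$ K-polystable of slope $a\delta$. Hence
\begin{equation}
\label{eq:AS}
A_0(v)\geqslant a\delta(2m+1)S(v)\geqslant 2(2m+1)S(v).
\end{equation}
Since $W$ is klt, the pair $(\Spec R^\circ,\dv(w_1\cdots w_mz))$ is log canonical, so
\begin{equation}
\label{eq:w}
v(w_1)+\dots+v(w_m)+v(z)\leqslant A_0(v).
\end{equation}

Let $\mathfrak b\subset R^\circ$ be the ideal generated by all elements of degree $d$, and let $P\in\Spec R^\circ$ be a point other than the vertex. Suppose that $z(P)\ne0$. Choose $0\leqslant k\leqslant a$ with $ka\equiv d$ modulo $a+1$. Then the product of $w_1^k$ and a power of $z$ has degree $d$, so $w_1^k\in\mathfrak b$ near $P$. Now suppose that $z(P)=0$. Then some element of degree $a\ell$ does not vanish at $P$. Since $\ell$ divides $a$, we can choose $0\leqslant k<a\ell$ with $k(a+1)\equiv d$ modulo $a\ell$. As above, $z^k\in\mathfrak b$ near $P$.

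We see that $(\Spec R^\circ,\mathfrak b^{1/(a\ell)})$ is log canonical away from the vertex. By Bertini's theorem on a log resolution of $\mathfrak b$, the same holds for $(\Spec R^\circ,\frac{1}{a\ell}\dv(f))$. Thus
\begin{equation}
\label{eq:f}
v(f)\leqslant a\ell A_0(v).
\end{equation}
Combining \eqref{eq:b3}--\eqref{eq:f} with $2b_1<\frac14$ and $b_2<\frac14$, we get
$$
A_{\Delta^\circ}(v)\geqslant A_0(v)-\tfrac14A_0(v)-\tfrac14A_0(v)\geqslant(2m+1)S(v)>\iota S(v).
$$
So the pair is klt and K-stable.
\end{proof}

\subsection{The proof}
\label{subsection:proof}

Divide $n+2$ variables of degree one into disjoint sets
$$
I_1,\dots,I_m,\quad I'_1,\dots,I'_m,\quad J,\quad J',
$$
where $|I_i|=|I'_i|=j_1$, $|J|=j_2$ and $|J'|=j_3$. For a set $I$ of variables, write $\Sigma_e(I)=\sum_{x\in I}x^e$.

Starting from $(R^\circ,\Delta^\circ)$, we apply Proposition~\ref{proposition:Fermat} twice to each $w_i$, once to $z$, and once to $f$. This uses up the whole boundary and imposes the relations
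$$
w_i=\Sigma_a(I_i),\qquad w_i=\Sigma_a(I'_i),\qquad z=\Sigma_{a+1}(J),\qquad f=\Sigma_d(J').
$$
Eliminating $w_1,\dots,w_m,z$, we obtain the ring
$$
R=A[x_1,\dots,x_{n+2}]\big/(P_1,\dots,P_m,F),
$$
where
$$
P_i=\Sigma_a(I_i)-\Sigma_a(I'_i),\qquad F=f\big(\Sigma_a(I_1),\dots,\Sigma_a(I_m),\Sigma_{a+1}(J)\big)-\Sigma_d(J').
$$
Here we regard $f$ as a polynomial with coefficients in $A$. By Propositions~\ref{proposition:Fermat} and~\ref{proposition:core}, the pair $(R,0)$ is a K-stable log Fano cone. Its dimension is $(2m+1)+(n+2)-(2m+2)=n+1$.

Set $X=\Proj R$. The $\Gm$-action on $\Spec R$ is free outside the locus $x_1=\dots=x_{n+2}=0$, which has dimension at most $m<n$. So there is no branch divisor, and $X$ is a K-stable Fano $n$-fold.

Let us construct a smoothing of $X$. Let $\mathcal A$ be the family of graded algebras that exhibits $W$ as a degeneration of $\A^m$, with all degrees multiplied by $a$. We shrink its base whenever necessary. Let $t$ be a local parameter at the special point, and let $y_1,\dots,y_m$ be a basis of $\mathcal A_a$. Let $\widetilde F\in\mathcal A[x]$ be a homogeneous lift of $F$, and let $G\in\C[x]$ be a general form of degree $d$. Set
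$$
\mathcal R=\mathcal A[x_1,\dots,x_{n+2}]\big/\big(P_1-ty_1,\ \dots,\ P_m-ty_m,\ \widetilde F+tG\big).
$$
Counting dimensions, we see that $P_1,\dots,P_m,F$ is a regular sequence in the Gorenstein ring $A[x]$. Hence $\mathcal R$ is flat over the base and Gorenstein, and $\Proj\mathcal R$ is a $\Q$-Gorenstein family with special fiber $X$. For $t\ne0$, the fiber of $\mathcal A$ is $\C[y_1,\dots,y_m]$, and the first $m$ equations eliminate the $y_i$. So the fiber of $\Proj\mathcal R$ is a hypersurface of degree $d$ in $\PP^{n+1}$. It is smooth for general $t$, because $G$ is general.

Finally, let us construct $U$. Choose variables $x_*\in J$, $x'_i\in I'_i$ and $x'_0\in J'$. Let $U\subset X$ be the open subset where none of them vanishes. Setting $x_*=1$, we embed $U$ in $W\times\A^{n+1}$. The Jacobian matrix of $P_1,\dots,P_m,F$ with respect to $x'_1,\dots,x'_m,x'_0$ is diagonal and invertible on $U$. So the projection $U\to W$ is smooth. Each of the sets $I'_1,\dots,I'_m,J'$ has at least two elements and occurs in only one equation. Thus, for any values of the other coordinates, we can solve the equations with $x'_0=\dots=x'_m=1$. So the projection is surjective, and Main Theorem is proved.

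\section{K-moduli space of hypersurfaces}
\label{section:moduli}

\subsection{Irreducible components}
\label{subsection:components}

Let us prove Corollary~A. The \emph{defect} of a germ embedded in a smooth variety is the minimal number of its equations minus its codimension. It does not depend on the embedding. It is upper semicontinuous, it is additive in products, and it does not change when the germ is cut by a non-zero divisor. The cone $C$ from Section~\ref{subsection:Horikawa} is given by nine independent quadrics in codimension four, so it has defect $5$ at the vertex. Similarly, $Z$ has defect at most $5$ at every point.

The cone $C$ is an isolated Gorenstein toric singularity of dimension four, so $T^1_C=0$ by \cite{Altmann}. Hence $T^1$ also vanishes for the product of $C^i$ and a smooth germ. In other words, this product is rigid.

Fix $j\geqslant 1$. By Proposition~\ref{proposition:Horikawa}, we can apply Section~\ref{section:proof} to $W=(Z_0\times\A^1)^j$ with $m=7j$. Let $X\in H_{n,d}$ be the resulting K-stable variety. For a projective $n$-fold $X'$, let $\nu(X')$ be the largest integer $\nu$ such that the set of points of defect at least $\nu$ has dimension at least $m$. The function $\nu$ is upper semicontinuous in flat projective families, and it vanishes at a general point of $H_{n,d}$.

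Fix $1\leqslant i\leqslant j$, and choose variables $x''_k\in I_k$ for $1\leqslant k\leqslant i$. For $t\in\A^1$, consider the subscheme of
$$
Z^i\times Z_t^{\,j-i}\times\A^j\times\A^{n+2}
$$
given by $P_1,\dots,P_m$, a homogeneous lift of $F$, and the equations
\begin{equation}
\label{eq:Jerry}
q'_k-q_k=t\,x''_k\,x_*^{a-1}\qquad (1\leqslant k\leqslant i).
\end{equation}
Here $q_k$ and $q'_k$ are the coordinates on the $k$-th copy of $Z$, which now have degree $a$. For $t=0$, these equations form a regular sequence in a Gorenstein ring, and they define $\Spec R$. So, near $t=0$, we obtain a $\Q$-Gorenstein deformation of $X$. Let $X_i$ be its general fiber. It is K-stable, because K-stability is an open condition \cite{BLX}.

The locus $x_1=\dots=x_{n+2}=0$ in $X_i$ has dimension less than $m$. Away from this locus, $X_i$ is locally cut out by a regular sequence in the product of $Z^i$ and an affine space, because $Z_t$ is a hypersurface for $t\ne0$. Hence $\nu(X_i)\leqslant 5i$.

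On the other hand, on the chart $x_*=1$, the equations \eqref{eq:Jerry} eliminate the variables $x''_k$. Arguing as in Section~\ref{subsection:proof}, we find an open subset of $X_i$ that is smooth and surjective over $Z^i\times Z_t^{\,j-i}\times\A^j$. By Proposition~\ref{proposition:Horikawa}, the variety $X_i$ has a germ isomorphic to $C^i\times\A^{n-4i}$. This germ is rigid, so it persists in every small deformation of $X_i$. Since $n-4i\geqslant m$, we conclude that $\nu=5i$ on an analytic neighborhood of the point $X_i\in M_{n,d}$, and that no variety in this neighborhood is smoothable.

Let $N_i$ be an irreducible component of $M_{n,d}$ that contains the image of our one-parameter family. Then $N_i$ contains $X$, its general member is not smoothable, and $\nu=5i$ at its general point. Thus $H_{n,d},N_1,\dots,N_j$ are distinct components through $X$. This proves Corollary~A.

\subsection{Quotient singularities}
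\label{subsection:quotient}

Let us prove Corollary~D. Set $j=\lfloor d/4032\rfloor$, and let $A$ be the tensor product of $j$ copies of the ring
$$
\C[p,q,r,u]\big/(pr-q^2),\qquad \deg p=\deg q=\deg r=1,\qquad \deg u=2.
$$
The family $pr-q^2=tu$ shows that $W=\Spec A$ is a degeneration of $\A^{3j}$. Moreover, we have $W\cong(\C^2/\pm1)^j\times\C^j$, and we can take $\ell=2$.

Extracting fourth roots of the variables $u_1,\dots,u_j$, we see that the base of the log Fano cone $(A,\frac34\sum\dv(u_k))$ has $\PP^{3j-1}$ as a Galois crepant cover. So this cone is K-polystable by Theorem~\ref{theorem:cover}. Its slope is $\delta=\frac12$ by \eqref{eq:index}. Hence we can take $a=8$, and \eqref{eq:d0} gives
$$
d_0=576(6j+1)\leqslant 4032j\leqslant d.
$$
Therefore, some K-stable member of $H_{n,d}$ has the singularity $(\C^2/\pm1)^j\times\C^{n-2j}$, as required.

\end{document}
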